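\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\dive}{div}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\partial}

\title{Closure of the Laplace-Beltrami operator on 2D almost-Riemannian manifolds via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Inverse-square perturbations of the Laplace-Beltrami operator on a generic 2D almost-Riemannian manifold are studied. Beschastnyi showed by means of Lie groupoids that the domains of their closures are weighted Sobolev spaces. A short proof of the full theorem is given, whose only analytic tool is integration by parts. A single multiplier handles Grushin points, tangency points and both signs of the potential. The condition under which it works is also shown to be necessary.
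\end{abstract}

\section{Introduction}

For an elliptic operator on a closed manifold the domain of the closure is a Sobolev space, and the lower order terms play no role. When the coefficients are singular, the answer can depend on the precise strength of the singularity. Almost-Riemannian geometry is a natural source of such operators.

A 2D almost-Riemannian structure is given locally by an orthonormal pair of vector fields $X_1,X_2$ which may become collinear along a \textit{singular set} $\cZ$. Generically $\cZ$ is a smooth curve, and the points of the surface fall into three classes~\cite{abs}:
\begin{enumerate}
\item \textit{Riemannian points}, which lie outside $\cZ$, as for the pair $\p_x,\ \p_y$;
\item \textit{Grushin points}, where the line spanned by $X_1,X_2$ is transversal to $\cZ$, as for $\p_x,\ x\p_y$;
\item \textit{tangency points}, where this line is tangent to $\cZ$, as for $\p_x,\ (y-x^2)\p_y$ at the origin.
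\end{enumerate}
Both the Riemannian volume $\omega$ and the Laplace-Beltrami operator $\Delta$ are singular on $\cZ$.

Cut a closed generic almost-Riemannian surface along its singular set and let $M$ be one of the pieces. It is a compact surface, whose boundary we still call $\cZ$ and whose interior we call $M_0$. Fix a \textit{defining function} $s\in C^\infty(M)$, so that $s>0$ on $M_0$, while $s=0$ and $ds\neq 0$ on $\cZ$. The fields $sX_1,sX_2$ generate a module $\cV$. Its Sobolev spaces with respect to the measure $\omega/s^2$ are denoted by $H^k_\cV(M)$ (see Section~\ref{sec:lie}).

\begin{theorem}
\label{thm:main}
Let $h\in C^\infty(M)$ be a real function such that
\begin{equation}
\label{eq:H}
h\neq 0 \text{ at every point of } \cZ, \qquad h>0 \text{ at every tangency point.}
\tag{H}
\end{equation}
Then the closure in $L^2(M,\omega)$ of the operator
$$
\tilde\Delta=\Delta-\frac{h}{s^2},\qquad D(\tilde\Delta)=C_c^\infty(M_0),
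$$
has domain
$$
D(\overline{\tilde\Delta})=sH^2_\cV(M).
$$
\end{theorem}

The main theorem of Beschastnyi~\cite[Theorem 1.1]{bes} asserts this in two cases: when $h>0$ on $\cZ$, and when there are no tangency points and $h$ has no zeros on $\cZ$.\footnote{In the statement there the initial domain is printed without the subscript $c$ and the measure is called $\mu$. The proof in~\cite{bes} shows that $C_c^\infty(M_0)$ and $\omega$ are meant.} Condition~\eqref{eq:H} holds in both.

We show directly that the graph norm and the $sH^2_\cV$-norm are equivalent on $C^\infty_c(M_0)$. There are three steps:
\begin{enumerate}
\item Substitute $u=s^2w$, so that $\tilde\Delta u=Pw$ for an operator $P$ with smooth coefficients;
\item Bound $w$ and its first derivatives by pairing $Pw$ with one first order multiplier;
\item Bound the second derivatives by integrating by parts twice.
\end{enumerate}
Only the second step uses~\eqref{eq:H}. The one result quoted without proof is the local normal form of a generic structure.

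The proof in~\cite{bes} integrates $\cV$ to a Hausdorff Lie groupoid, adapts the $C^*$-algebraic Fredholm conditions of~\cite{cnq} to semi-Fredholm operators, and studies limit operators by means of the Fourier transform and Bessel functions. We take from~\cite{bes} the statement and the module $\cV$, but none of these tools. Later Beschastnyi and Quan~\cite{bq} found the closure of the curvature Laplacian on $\alpha$-Grushin manifolds, which have no tangency points, by building a dedicated pseudodifferential calculus. Essential self-adjointness in the absence of tangency points was studied in~\cite{bl,prs}. We know of no proof of Beschastnyi's theorem other than the original one.

The techniques that we use instead are classical. Pairing a Schr\"odinger operator with the potential times the function is the usual approach to separation estimates, see Everitt and Giertz~\cite{eg} and Okazawa~\cite{okazawa}. Pairing with the derivative along a dilation field is the multiplier method of Rellich~\cite{rellich}, Morawetz and Pohozaev. The substitution of the first step is an Emden-Fowler transform, as used for weighted Rellich inequalities by Caldiroli and Musina~\cite{cm}. For flat models on a half-space, Rellich inequalities and descriptions of domains were obtained, even in $L^p$, by Metafune, Negro and Spina~\cite{mns1,mns2}. What we add is the choice of the multiplier, and the observation that all the error terms it produces vanish on $\cZ$, tangency points included.

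The paper is organised as follows. Sections~\ref{sec:ar} and~\ref{sec:lie} fix the notation and contain the only local computation. Section~\ref{sec:model} reduces the theorem to an inequality and illustrates the method on the Grushin half-plane. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:final}, which is not needed for the proof, shows that~\eqref{eq:H} cannot be weakened.

\section{Almost-Riemannian geometry}
\label{sec:ar}

A 2D almost-Riemannian structure consists of a Euclidean bundle of rank two over a surface and a morphism from it to the tangent bundle, such that the images of its sections are bracket-generating. An \textit{orthonormal frame} is the image of a local orthonormal frame of this bundle. As in~\cite{bes}, we call the structure \textit{generic} if $\cZ$ is a smooth embedded curve, the frame and its bracket span the tangent plane outside a discrete set, and one more bracket suffices everywhere. Genericity enters only through the following theorem.

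\begin{theorem}[\cite{abs}]
\label{thm:normal}
Every point of a generic 2D almost-Riemannian manifold is the centre of a chart $(x,y)$ with an orthonormal frame
$$
X_1=\p_x,\qquad X_2=f(x,y)\p_y,
$$
where $f$ is one of $e^{\phi}$, $xe^{\phi}$, $(y-x^2\psi(x))e^{\phi}$, the functions $\phi(x,y)$ and $\psi(x)$ are smooth, and $\psi(0)\neq 0$.
\end{theorem}

We call these charts \textit{normal}. We cover $M$ by finitely many of them, shrunk slightly so that all smooth coefficients below are bounded. The word ``smooth'' always means smooth up to the boundary.

In all three cases $df\neq0$ where $f=0$. After changing the sign of $X_2$ if necessary, $f$ is therefore a local defining function on $M$, and
$$
s=e^{\rho}f
$$
with $\rho$ smooth. Since $\omega=dx\,dy/f$, the density $\nu=s\omega$ is smooth and positive on all of $M$.

We write $\dive$ for the divergence with respect to $\omega$. Then $\Delta=\dive\nabla$, where
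$$
\nabla b=(X_1b)X_1+(X_2b)X_2,\qquad |\nabla b|^2=(X_1b)^2+(X_2b)^2.
$$
For $b\in C^\infty(M)$ both expressions are smooth on $M$ and independent of the frame. A point of $\cZ$ is a tangency point exactly when $|\nabla s|^2$ vanishes there.

\section{Compatible vector fields and Sobolev spaces}
\label{sec:lie}

\subsection{Vector fields}

Let $\cV$ be the module of vector fields on $M$ which are locally combinations, with smooth coefficients, of
$$
Y_1=sX_1,\qquad Y_2=sX_2.
$$
This is the Lie manifold structure of~\cite{bes}. It contains the globally defined field
$$
N=s\nabla s=(X_1s)Y_1+(X_2s)Y_2.
$$
The symbol $O(s)$ stands for $s$ times a smooth function, and $V\equiv W$ means that $V-W\in s\cV$.

\begin{lemma}
\label{lem:fields}
If $V\in\cV$ and $b$ is smooth, then $Vb=O(s)$ and $\dive V=O(s)$. In a normal chart, with $a=X_1s$, one has $|\nabla s|^2=a^2+O(s)$ and
$$
N\equiv aY_1,\qquad [Y_1,Y_2]\equiv 2aY_2,\qquad [N,Y_1]\equiv0,\qquad [N,Y_2]\equiv2a^2Y_2.
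$$
\end{lemma}

\begin{proof}
Write $V=sX$ with $X$ smooth. Then $Vb=sXb$, and $\omega=\nu/s$ gives $\dive V=s\dive_\nu X$. The claims about $|\nabla s|^2$ and $N$ hold because $X_2s=f\p_ys=O(s)$. From $Y_1=s\p_x$ and $Y_2=s^2e^{-\rho}\p_y$ we get
$$
[Y_1,Y_2]=(2a-s\p_x\rho)Y_2-(X_2s)Y_1\equiv 2aY_2.
$$
Finally $[bY_i,Y_j]=b[Y_i,Y_j]-(Y_jb)Y_i\equiv b[Y_i,Y_j]$, and hence $[N,Y_j]\equiv a[Y_1,Y_j]$.
\end{proof}

\subsection{Sobolev spaces}

All integrals, the scalar product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ are taken with respect to $\omega$. The letter $w$ denotes a function in $C_c^\infty(M_0)$, so integration by parts gives no boundary terms. Constants and $O(s)$ terms never depend on $w$, and $\asymp$ denotes equivalence up to constants.

Fix generators $V_1,\dots,V_r$ of $\cV$, for instance the local fields $Y_i$ multiplied by a partition of unity, and put
$$
\|w\|_1^2=\|w\|^2+\sum_i\|V_iw\|^2,\qquad \|w\|_2^2=\|w\|_1^2+\sum_{i,j}\|V_iV_jw\|^2.
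$$
By the Leibniz rule other generators give equivalent norms, and for functions supported in a normal chart one may use $Y_1,Y_2$. In particular, for real $w$,
$$
\|w\|_1^2\asymp\int \left(\Gamma(w)+w^2\right),\qquad\text{where}\quad \Gamma(w)=s^2|\nabla w|^2=(Y_1w)^2+(Y_2w)^2.
$$

The space $H^2_\cV(M)$ is the completion of $C_c^\infty(M_0)$ in the norm defined like $\|\cdot\|_2$, but with the measure $\omega/s^2$ in place of $\omega$ (see~\cite{ain,bes}). The space $sH^2_\cV(M)$ carries the norm $\|u/s\|_{H^2_\cV(M)}$. We have
\begin{equation}
\label{eq:norms}
\|s^2w\|_{sH^2_\cV(M)}=\|sw\|_{H^2_\cV(M)}\asymp\|w\|_2.
\end{equation}
Indeed, the middle term is obtained from $\|w\|_2$ by replacing each $V_i$ with $s^{-1}\circ V_i\circ s$. These two operators differ by the smooth function $(V_is)/s$, so the Leibniz rule gives both inequalities.

\section{Outline of the method and a model example}
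\label{sec:model}

Define $Pw=\tilde\Delta(s^2w)$. Since $\nabla(s^2w)=s^2\nabla w+2wN$, we have
\begin{equation}
\label{eq:P}
Pw=\dive(s^2\nabla w)+2Nw-kw,\qquad k=h-2\dive N=h+O(s).
\end{equation}
In a normal chart $s^2\nabla w=\sum_i(Y_iw)Y_i$, so that
\begin{equation}
\label{eq:Ploc}
P=Y_1^2+Y_2^2+\sum_i(\dive Y_i+2X_is)Y_i-k.
\end{equation}
The graph norm of $u=s^2w$ is $\|Pw\|+\|s^2w\|$. It is at most $C\|w\|_2$, because the coefficients in~\eqref{eq:Ploc} are smooth. In view of~\eqref{eq:norms}, our task is to prove the opposite inequality
\begin{equation}
\label{eq:goal}
\|w\|_2\leq C\left(\|Pw\|+\|s^2w\|\right).
\end{equation}
As $P$ has real coefficients, we take $w$ real until the end of Section~\ref{sec:proof}.

To see where~\eqref{eq:goal} comes from, consider the Grushin half-plane $f=s=x>0$ with constant $h$. In the variable $t=\log x$ we have $\omega=dt\,dy$, $N=\p_t$ and
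$$
P=\p_t^2+e^{4t}\p_y^2+2\p_t-h,\qquad \Gamma(w)=(\p_tw)^2+e^{4t}(\p_yw)^2.
$$
Integration by parts gives
$$
-\langle Pw,w\rangle=\int\left(\Gamma(w)+hw^2\right),\qquad \langle Pw,Nw\rangle=2\int\Gamma(w).
$$
Consequently
$$
\langle Pw,\lambda Nw-hw\rangle=\int\left((2\lambda+h)\Gamma(w)+h^2w^2\right).
$$
If $h\neq 0$ and $\lambda$ is large, the right-hand side controls $\|w\|_1^2$, whatever the sign of $h$. On a general manifold the same computation holds up to $O(s)$ terms, with $2\lambda|\nabla s|^2$ in place of $2\lambda$. This coefficient vanishes at tangency points, which is why $h$ has to be positive there.

\section{Closure of the perturbed operator on generic 2D AR manifolds}
\label{sec:proof}

\subsection{The first order estimate}

\begin{lemma}
\label{lem:mult}
For every real $m\in C^\infty(M)$,
\begin{equation}
\label{eq:first}
-\langle Pw,mw\rangle=\int\left(m\,\Gamma(w)+(mh+O(s))\,w^2\right).
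\end{equation}
Moreover there is a constant $C_0$ such that
\begin{equation}
\label{eq:second}
\langle Pw,Nw\rangle\geq\int\left((2|\nabla s|^2-C_0s)\,\Gamma(w)-C_0s\,w^2\right).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fields}, every $V\in\cV$ satisfies
\begin{equation}
\label{eq:skew}
\langle Vw,w\rangle=-\frac12\int(\dive V)\,w^2=\int O(s)\,w^2.
\end{equation}
Integrating by parts in~\eqref{eq:P} we find
$$
-\langle Pw,mw\rangle=\int\left(m\,\Gamma(w)+mk\,w^2\right)+\langle Vw,w\rangle,\qquad V=s^2\nabla m-2mN\in\cV,
$$
which proves~\eqref{eq:first}. In the same way
$$
\langle Pw,Nw\rangle=\int Q-\langle kNw,w\rangle,\qquad Q=2(Nw)^2-s^2\,\nabla w\cdot\nabla(Nw),
$$
and the term $\langle kNw,w\rangle$ is covered by~\eqref{eq:skew}. In a normal chart $Y_iN=NY_i-[N,Y_i]$, so Lemma~\ref{lem:fields} gives
\begin{align*}
Q+\tfrac12N\big(\Gamma(w)\big)&=2(Nw)^2+\sum_i(Y_iw)\,[N,Y_i]w\\
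&\geq2a^2(Y_1w)^2+2a^2(Y_2w)^2-Cs\,\Gamma(w)\\
&\geq(2|\nabla s|^2-C's)\,\Gamma(w).
\end{align*}
The first and the last expressions do not depend on the chart, so this pointwise inequality holds on all of $M$. We integrate it and use
$$
\int N\big(\Gamma(w)\big)=-\int(\dive N)\,\Gamma(w)=\int O(s)\,\Gamma(w)
$$
to obtain~\eqref{eq:second}.
\end{proof}

\begin{proposition}
\label{prop:first}
If~\eqref{eq:H} holds, then $\|w\|_1\leq C\left(\|Pw\|+\|s^2w\|\right)$.
\end{proposition}

\begin{proof}
We use three times the following remark. If $F$ and $G\geq0$ are continuous on a compact set and $F>0$ wherever $G=0$, then $F+\kappa G>0$ for large $\kappa$. This is because $G$ is bounded away from zero on the compact set $\{F\leq0\}$.

Since $h>0$ at the tangency points, there is $\lambda\geq0$ with $h+2\lambda|\nabla s|^2>0$ on $\cZ$. Hence there is $\kappa$ such that
$$
A=h+2\lambda|\nabla s|^2-\lambda C_0s+\kappa s>0\quad\text{on } M.
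$$
Take $m=h+\kappa s$. Lemma~\ref{lem:mult} gives
$$
\langle Pw,\lambda Nw-mw\rangle\geq\int\left(A\,\Gamma(w)+Bw^2\right),\qquad B=h^2+O(s).
$$
Since $h\neq0$ on $\cZ$, there is $\kappa'>0$ with $B+\kappa's^4>0$ on $M$. Therefore, for some $c>0$,
$$
c\|w\|_1^2\leq\langle Pw,\lambda Nw-mw\rangle+\kappa'\|s^2w\|^2\leq C\left(\|Pw\|+\|s^2w\|\right)\|w\|_1,
$$
and it remains to divide by $\|w\|_1$.
\end{proof}

\subsection{The second order estimate and the end of the proof}

What is left is the standard elliptic estimate, which holds for any $h$.

\begin{lemma}
\label{lem:second}
One has $\|w\|_2\leq C\left(\|Pw\|+\|w\|_1\right)$.
\end{lemma}

\begin{proof}
For smooth $\chi$, formula~\eqref{eq:Ploc} gives $\|P(\chi w)\|\leq C(\|Pw\|+\|w\|_1)$. By a partition of unity we can thus assume that $w$ is supported in a normal chart. Write $\approx$ for equality up to an error bounded by $C\|w\|_1\|w\|_2$. By Lemma~\ref{lem:fields}, the functions $\dive Y_i$ are bounded and $[Y_i,Y_j]\in\cV$. Alternately integrating by parts and commuting two fields, we get
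$$
\langle Y_i^2w,Y_j^2w\rangle\approx-\langle Y_iw,Y_iY_jY_jw\rangle\approx-\langle Y_iw,Y_jY_iY_jw\rangle\approx\langle Y_jY_iw,Y_iY_jw\rangle\approx\|Y_iY_jw\|^2.
$$
Summing over $i,j\in\{1,2\}$ and using~\eqref{eq:Ploc} yields
$$
\|w\|_2^2\leq C\left(\|(Y_1^2+Y_2^2)w\|^2+\|w\|_1\|w\|_2\right)\leq C'\left(\|Pw\|+\|w\|_1\right)\|w\|_2,
$$
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:first} and Lemma~\ref{lem:second} give~\eqref{eq:goal}. Every $u\in C_c^\infty(M_0)$ has the form $s^2w$, so by~\eqref{eq:norms}
$$
\|\tilde\Delta u\|+\|u\|=\|Pw\|+\|s^2w\|\asymp\|w\|_2\asymp\|u\|_{sH^2_\cV(M)}.
$$
The spaces $D(\overline{\tilde\Delta})$ and $sH^2_\cV(M)$ consist of the $L^2(M,\omega)$-limits of those sequences in $C_c^\infty(M_0)$ which are Cauchy in the first and in the last of these norms respectively. Hence they coincide.
\end{proof}

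\section{Conclusions and final remarks}
\label{sec:final}

When $h>0$ on $\cZ$ one can take $\lambda=0$ in Proposition~\ref{prop:first}, so that case needs only the identity~\eqref{eq:first}. Note also that all we used about $f$ is that $df\neq0$ where $f=0$. The argument therefore applies equally to tangency points which are degenerate or not isolated.

Finally, condition~\eqref{eq:H} is not an artefact of the multiplier.

\begin{proposition}
If~\eqref{eq:H} fails, then $sH^2_\cV(M)$ is a proper subspace of $D(\overline{\tilde\Delta})$. In particular this is so for $\Delta$ itself whenever $\cZ\neq\emptyset$.
\end{proposition}

\begin{proof}
The inclusion holds and is continuous for every $h$ by Section~\ref{sec:model}. If it were onto, the open mapping theorem would give~\eqref{eq:goal}, and hence $\|w\|\leq C\|Pw\|$ for all $w$ supported close enough to $\cZ$. We construct functions violating this. Fix a non-zero $\eta\in C_c^\infty(1,2)$.

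Suppose that $h(q)=0$ for some $q\in\cZ$. Given $\delta>0$, choose $\chi\in C^\infty(M)$ with $\chi(q)=1$ and $|h|\leq\delta$ on its support, and set $w_n=\chi\,\eta(-n^{-1}\log s)$. Since $\omega=\nu/s$, for large $n$ the support of $w_n$ has volume at most $Cn$ and $\|w_n\|^2\geq cn$. On this support $s\leq e^{-n}$. The functions $Y_i\log s$ are smooth and $Y_i\chi=O(s)$, so~\eqref{eq:Ploc} gives $|Pw_n+hw_n|\leq C/n$. Thus $\limsup\|Pw_n\|/\|w_n\|\leq\delta$, and $\delta$ is arbitrary.

Suppose now that $h(q)=-\tau^2<0$ at a tangency point $q$. In a normal chart centred at $q$ we have $\p_xs(q)=0$, so $(x,s)$ are coordinates near $q$. Set
$$
w_\varepsilon=e^{i\tau\theta}\eta(\xi)\eta(\sigma),\qquad \theta=\frac{x}{\varepsilon^4},\quad \xi=\frac{x}{\varepsilon^3},\quad \sigma=\frac{s-\varepsilon^4}{\varepsilon^6}.
$$
On the square $1\leq\xi,\sigma\leq2$ we have $|X_js|\leq C\varepsilon^3$, because $X_js$ vanishes at $q$. Hence $|Y_js|+|Y_lY_js|\leq C\varepsilon^7$, while $Y_1x=s$ and $Y_2x=0$. It follows that $|Y_1\theta-1|\leq C\varepsilon$, and that all other first and second $Y$-derivatives of $\theta,\xi,\sigma$ are bounded by $C\varepsilon$. So are $k+\tau^2$ and the first order coefficients in~\eqref{eq:Ploc}. Therefore $|Pw_\varepsilon|\leq C\varepsilon$. On the square the density of $\omega$ with respect to $d\xi\,d\sigma$ varies by a bounded factor, and we conclude that $\|Pw_\varepsilon\|\leq C\varepsilon\|w_\varepsilon\|$.
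\end{proof}

\end{document}
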